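\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Si}{Si}

\begin{document}

\title[The relativistic Hohenberg--Kohn theorem in $L^3+L^\infty$]{The Hohenberg--Kohn theorem for pseudo-relativistic electrons in the critical class $L^3+L^\infty$}
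\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ground state density of $N$ electrons with kinetic energy $\sqrt{-\Delta+m^2}$ determines the external potential up to a constant. The potential and the pair interaction may be arbitrary functions in $L^3+L^\infty$. This is the scaling-critical class, and the relativistic counterpart of Lieb's class $L^{3/2}+L^\infty$. Coulomb repulsion of any strength and subcritical point nuclei can be included. The main tool is unique continuation from sets of positive measure for Hilbert space valued solutions with an $L^3$ potential. It rests on a Sobolev inequality for $\sqrt{-\Delta}$ with weights $|x|^{-k}$, whose constant does not depend on the integer $k$.
\end{abstract}

\maketitle

\section{Introduction}

Does the ground state density of a system of relativistic electrons determine the external potential? We shall show that it does for the kinetic energy
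\[
T=\sqrt{-\Delta+m^2},\qquad m\geq 0,
\]
in $\R^3$, and in the largest Lebesgue class of potentials for which the question makes sense.

We first recall the non-relativistic situation. The argument of Hohenberg and Kohn \cite{HK}, on which density functional theory is built, has two parts. If two potentials $v_1,v_2$ have ground states with the same density, the variational principle shows that they have a common ground state $\psi$. Consequently
\begin{equation}\label{eq:common}
\sum_{j=1}^N (v_1-v_2)(x_j)=\text{const}\qquad\text{a.e. on }\{\psi\neq0\}.
\end{equation}
It then remains to deduce that $v_1-v_2$ is constant. Lieb \cite{L1} identified $L^{3/2}+L^\infty$ as the natural class of potentials, and pointed out that this second part depends on knowing that $\psi$ does not vanish on a set of positive measure in $\R^{3N}$. Garrigue \cite{Ga} proved this for potentials in $L^p+L^\infty$ with $p>2$. Lammert \cite{La} showed that, in the Kato class, it is enough to know that the density is everywhere positive. See \cite{LLS} for a review and \cite{Cs} for a recent extension to quantized fields.

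Heavy atoms call for a relativistic theory. Relativistic density functional theory goes back to \cite{RC,MV}, where the Hohenberg--Kohn argument is repeated formally. In the model with kinetic energy $T$, a state of finite energy has its density in $L^1\cap L^{3/2}$. The dual space $L^3+L^\infty$ thus takes the place of Lieb's class. The exponent $3$ cannot be lowered, since for $1<a<3/p$ the potential $-|x|^{-a}$ lies in $L^p+L^\infty$ and makes the energy unbounded from below. Some properties of the density in this model are known \cite{FS}, but we are not aware of a published Hohenberg--Kohn theorem for it. There are three difficulties.

The first is that unique continuation in $\R^{3N}$ is not available. If $f$ and $g$ vanish in a ball $B$, then both $f\otimes g$ and $(T_1+T_2)f\otimes g$ vanish in $B\times B$. Positivity of the density is no obvious substitute when the kinetic energy is non-local: on lattices the Hohenberg--Kohn theorem can fail \cite{PL}. The second difficulty is that the Coulomb repulsion scales like $T$, so it is not a small perturbation at any length scale.

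The third difficulty, which is our main concern, is present already for $N=1$. An $L^3$ potential is critical for scaling, and it may be unbounded from below in every open set. The unique continuation theorems for $T$ and $\sqrt{-\Delta}$ in \cite{FF,Ru,GRSU} concern potentials that are differentiable or bounded away from a point, and the result of \cite{Li} on the associated Robin problem needs $L^p$ with $p>3$. Some equation is indispensable, for a non-zero function $u$ can vanish together with $\sqrt{-\Delta}\,u$ on a set of positive measure \cite{BW}.

We regard $\psi$ as a function of \emph{one} position, with values in the Hilbert space of the other electrons. These electrons, and the interaction with them, then act as an unbounded but positive operator valued potential. To exploit the positivity we need a Carleman estimate in the form of a lower bound on a quadratic form. The quadratic form of $\sqrt{-\Delta}$ with a weight $|x|^{-2k-2}$ turns out to be non-negative when $k$ is an integer, but it is too degenerate to control an $L^3$ potential. We repair this by adding a small multiple of a radial Hilbert transform to the test function. Finally, we pass from \eqref{eq:common} to a statement about one electron by using that $T^2$, unlike $T$, is a local operator.

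\section{Main Results}

\subsection{The Hohenberg--Kohn theorem}

We call an external potential \emph{admissible} if it has the form
\begin{equation}\label{eq:v}
v(x)=v_0(x)-\sum_{i=1}^J\frac{\nu_i}{|x-R_i|},\qquad v_0\in L^3(\R^3)+L^\infty(\R^3).
\end{equation}
Here $v_0$ is real, $J\geq0$, the $R_i$ are distinct, and $0<\nu_i<2/\pi$. A nucleus with $\nu_i\geq1/2$ is called \emph{heavy}, and we require $v_0$ to be bounded in some neighborhood of each heavy nucleus. In particular, every real function in $L^3+L^\infty$ is admissible. For $\nu_i=Z_i\alpha$ and the physical value $\alpha\approx1/137$, charges up to $87$ are allowed, and those above $68$ are heavy. We fix an interaction
\[
w(x)=\alpha|x|^{-1}+w_0(x),\qquad \alpha\geq0,\quad w_0\in L^3+L^\infty\ \text{real and even}.
\]

Put $\Lambda=\sqrt{-\Delta}\leq T$. We recall the inequalities of Kato and Hardy,
\begin{equation}\label{eq:kato}
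|x|^{-1}\leq\tfrac\pi2\Lambda,\qquad \big\||x|^{-1}f\big\|_2\leq2\|\Lambda f\|_2 ,
\end{equation}
see \cite{He}. By Sobolev's inequality, functions in $L^3+L^\infty$ are $T$-bounded with relative bound zero. A partition of unity then gives
\begin{equation}\label{eq:formbound}
|v|\leq aT+C\qquad\text{for some }a<1.
\end{equation}
Hence
\[
H_v=\sum_{j=1}^N\big(T_j+v(x_j)\big)+\sum_{i<j}w(x_i-x_j)
\]
is defined by a closed form with domain $H^{1/2}(\R^{3N};\C^{2^N})$. A \emph{ground state} is a minimizer of this form among normalized antisymmetric functions. The density $\rho_\psi$ is the sum of the $N$ one-particle marginals of $|\psi|^2$.

\begin{theorem}[{\bf Hohenberg--Kohn theorem}]\label{main}
Let $N\geq1$ and $m\geq0$, and let $v_1,v_2$ be admissible. If $H_{v_1}$ and $H_{v_2}$ have ground states with the same density, then $v_1-v_2$ is constant a.e.
\end{theorem}

The ground states may be degenerate, and the nuclei of $v_1$ and $v_2$ are not assumed to be the same. We deduce the theorem from a statement about arbitrary eigenfunctions, in which permutation symmetry plays no role.

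\begin{theorem}[{\bf One-body observables fluctuate}]\label{fluct}
Let $v$ be admissible, let $\psi$ be an eigenfunction of $H_v$, and let $F:\R^3\to\R$ be measurable. If $\sum_jF(x_j)$ is constant a.e.\ on $\{\psi\neq0\}$, then $F$ is constant a.e.
\end{theorem}

Taking for $F$ the characteristic function of $\{\rho_\psi=0\}$, we obtain

\begin{corollary}[{\bf Positivity of the density}]
Every eigenfunction of $H_v$ has $\rho_\psi>0$ a.e.
\end{corollary}

\begin{remark}
The boundedness of $v_0$ near heavy nuclei is used only in Appendix~\ref{app}. We do not treat the critical charge $\nu_i=2/\pi$, or magnetic fields.
\end{remark}

\subsection{Unique continuation}

Let $\cQ\subset\cH$ be separable Hilbert spaces, with a dense and continuous embedding. We write $|\cdot|$ and $\la\cdot,\cdot\ra$ for the norm and the inner product of $\cH$. All sesquilinear forms are linear in the second argument. If $u\in H^{1/2}(\R^3;\cH)$ belongs to $H^1_{\rm loc}$ in an open set, then $Tu$ belongs to $L^2_{\rm loc}$ there, because the kernel of $T$ is smooth and decaying off the diagonal.

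\begin{theorem}[{\bf Unique continuation}]\label{ucp}
Let $\Omega\subset\R^3$ be open and $V\in L^3_{\rm loc}(\Omega)$. Let $a_x$, $x\in\Omega$, be a measurable family of sesquilinear forms on $\cQ$ such that, for some $c_0,C_0>0$,
\begin{equation}\label{eq:coercive}
\re a_x(e,e)\geq c_0\|e\|_\cQ^2,\qquad |a_x(e,e')|\leq C_0\|e\|_\cQ\|e'\|_\cQ .
\end{equation}
Assume that $u\in H^{1/2}(\R^3;\cH)\cap H^1_{\rm loc}(\Omega;\cH)\cap L^2_{\rm loc}(\Omega;\cQ)$ satisfies, for a.e.\ $x\in\Omega$,
\begin{equation}\label{eq:abstract}
\la e,Tu(x)\ra+a_x(e,u(x))=V(x)\la e,u(x)\ra\qquad\text{for all }e\in\cQ.
\end{equation}
If $u$ vanishes on a subset of $\Omega$ of positive measure, then $u=0$ in $\R^3$.
\end{theorem}

No continuity of $a_x$ in $x$ is required, and the ratio $C_0/c_0$ is arbitrary. For this reason the strength of the repulsion and the number of electrons are unrestricted in Theorem~\ref{main}.

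\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:carleman} contains the weighted Sobolev inequality, Proposition~\ref{carleman}.
\item In Section~\ref{sec:ucp} we prove Theorem~\ref{ucp}. We find a zero of infinite order, remove the mass, and apply Proposition~\ref{carleman}.
\item In Section~\ref{sec:hk} we prove Theorems~\ref{fluct} and~\ref{main}. The additional argument needed for heavy nuclei is in Appendix~\ref{app}.
\end{itemize}

We use the following standard properties of $T$, see \cite[Sects.~7.11--7.12]{LL}. The operator $e^{-tT}$ is convolution with a non-negative radial function of integral at most one. We put $T^{(t)}=(1-e^{-tT})/t$. The quadratic form of $T$ is
\begin{equation}\label{eq:form}
\ft(f,f)=m\|f\|_2^2+\frac12\iint|f(x)-f(x')|^2j(x-x')\,dx\,dx',
\end{equation}
where $j$ is radial and $0\leq j(z)\leq\pi^{-2}|z|^{-4}$, with equality on the right if $m=0$. Since the symbol of $T$ is Lipschitz, $[T,\chi]$ is bounded on $L^2$ and on $H^{1/2}$ for $\chi\in C_0^\infty$. By $B_r$ we denote the centered ball in $\R^3$, and by $B_r^+$ the centered half-ball in $\R^4_+=\{(x,y):x\in\R^3,\ y>0\}$.

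\section{A Weighted Sobolev Inequality}\label{sec:carleman}

We say that $f$ is \emph{flat} in $L^p$ if $\|f\|_{L^p(B_r)}=O(r^\infty)$, that is, $O(r^n)$ for every $n$, as $r\to0$. For a compactly supported $f$ which is flat in $L^2$ we define
\[
p_k[f](x)=-\pi^{-2}\int\tau_k(x,x')f(x')\,dx',
\]
where $\tau_k(\cdot,x')$ is the Taylor polynomial of degree $k-1$ of $|\cdot-x'|^{-4}$ at the origin. If $f$ vanishes near the origin, then $p_k[f]$ is the Taylor polynomial of $\Lambda f$. Subtracting such polynomials is a familiar device in Carleman estimates with power weights \cite{JK}.

We also need the truncated radial Hilbert transform
\[
S\phi(x)={\rm p.v.}\int_{-\log2}^{\log2}\phi(e^tx)\,\frac{dt}t .
\]
It multiplies $|x|^z$ by the entire function $s(z)=\int_{-\log2}^{\log2}(e^{zt}-1)\,dt/t$, which is bounded on every vertical line. Hence $S$ is bounded on every space $L^2(|x|^b\,dx)$, also for Hilbert space valued functions. We have $s(i\xi)=2i\Si(\xi\log2)$, where the sine integral satisfies $c\min\{t,1\}\leq\Si(t)\leq2$ for $t\geq0$. Finally, let
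\[
\|\phi\|_*=\big\||x|^{-3/4}\phi\big\|_{L^3(\R^3;\cH)} .
\]

\begin{proposition}[{\bf Weighted Sobolev inequality}]\label{carleman}
There is a constant $c>0$ with the following property. Let $k\geq1$ be an integer and $0<\eps\leq1/8$. Let $f\in H^1(\R^3;\cH)$ have compact support in $B_{1/2}$ and be flat in $L^2$. Then, with $\phi=|x|^{-k}f$,
\begin{equation}\label{eq:carleman}
\re\int\big\la\phi-\eps S\phi,\ \Lambda f-p_k[f]\big\ra\frac{dx}{|x|^{k+2}}
\geq c\,\eps\big(\|\phi\|_*+\|S\phi\|_*\big)^2 .
\end{equation}
\end{proposition}

For weights of small order, where no polynomial has to be subtracted, the positivity of the symmetrized product of $\Lambda$ and a power of $|x|$ is studied in \cite{CS}.

\subsection{Auxiliary material}

Let $Y_\ell$ be a normalized spherical harmonic of degree $\ell$, and put $R(z)=\Gamma(z+\frac12)/\Gamma(z)$. For $-2<\re\sigma<0$ one has, in the sense of distributions,
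\begin{equation}\label{eq:theta}
\Lambda\big(|x|^\sigma Y_\ell\big)=\Theta_\ell(\sigma)|x|^{\sigma-1}Y_\ell,\qquad
\Theta_\ell(\sigma)=2R\Big(\frac{\ell-\sigma}2\Big)R\Big(\frac{\ell+\sigma+2}2\Big).
\end{equation}
This formula underlies the sharp Hardy inequalities in \cite{Ya} and, for $\ell=0$, the ground state representation and the Sobolev--Hardy inequality in \cite{FLS}. We need $\Theta_\ell$ far outside this strip, on the line $\re\sigma=k$. Let
\[
\omega_\ell(\xi)=\big(|k-\ell|+1+|\xi|\big)^{1/2}\big(k+\ell+2+|\xi|\big)^{1/2}.
\]
The constants in the next two lemmas are independent of $k$ and $\ell$.

\begin{lemma}\label{symbol}
For real $\xi\neq0$ and $0<\eps\leq1/8$,
\begin{equation}\label{eq:symbol}
\re\Big[\overline{\big(1-\eps s(i\xi)\big)}\,\Theta_\ell(k+i\xi)\Big]\geq c\,\eps\min\{\xi^2,1\}\,\omega_\ell(\xi).
\end{equation}
In the strip $k\leq\re\sigma\leq k+\frac12$, the only possible singularity of $\Theta_\ell$ is a simple pole at $\sigma=k$ with positive residue.
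\end{lemma}

\begin{proof}
By Stirling's formula, $|R(z)|$ is comparable to $|z|^{1/2}$ for $\re z\geq\frac12$. Moreover,
\begin{equation}\label{eq:arg}
0\leq\arg R(b+i\eta)\leq\pi/4\qquad\text{for }b\geq\tfrac12,\ \eta>0.
\end{equation}
Indeed, Euler's product gives
\[
\arg R(b+i\eta)=\sum_{n\geq0}\big(\theta(b+n)-\theta(b+n+\tfrac12)\big),\qquad\theta(t)=\arctan(\eta/t).
\]
The function $\theta$ is decreasing and convex on $[0,\infty)$. So the $n$-th term lies between $0$ and $\frac12(\theta(b+n-\frac12)-\theta(b+n+\frac12))$, and \eqref{eq:arg} follows by summation.

By conjugation we may assume $\xi>0$. The left side of \eqref{eq:symbol} equals
\[
\re\Theta_\ell-2\eps\Si(\xi\log2)\im\Theta_\ell .
\]
If $\ell>k$, then $|\arg\Theta_\ell|\leq\pi/4$ by \eqref{eq:arg}, and $|\Theta_\ell|\geq c\,\omega_\ell$. Since $2\eps\Si\leq\frac12$, this proves \eqref{eq:symbol}. There is no pole in this case.

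If $\ell\leq k$, we use the reflection formula $R(z)=\tan(\pi z)R(\frac12-z)$ to write
\[
\Theta_\ell(\sigma)=2\tan\Big(\frac{\pi(\ell-\sigma)}2\Big)R\Big(\frac{\sigma-\ell+1}2\Big)R\Big(\frac{\sigma+\ell+2}2\Big).
\]
The tangent equals $-\tan(\pi(\sigma-k)/2)$ if $k-\ell$ is even, and $\cot(\pi(\sigma-k)/2)$ if $k-\ell$ is odd. This gives the statement about the pole. At $\sigma=k+i\xi$ these two expressions are $-i\tanh(\pi\xi/2)$ and $-i\coth(\pi\xi/2)$. By \eqref{eq:arg} we get $\re\Theta_\ell\geq0$ and $\im\Theta_\ell\leq0$. We also get $|\Theta_\ell|\geq c\min\{\xi,1\}\omega_\ell$, and \eqref{eq:symbol} follows.
\end{proof}

For $G\in L^2(\R\times\Sph^2;\cH)$, let $\hat G_\ell(\xi)$ be the component of degree $\ell$ of its Fourier transform in the first variable.

\begin{lemma}\label{sobolev}
$\displaystyle\|G\|_{L^3}^2\leq C\sum_\ell\int\omega_\ell(\xi)\|\hat G_\ell(\xi)\|^2\,d\xi$.
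\end{lemma}

\begin{proof}
We claim that
\[
n(\mu):=\sum_\ell(2\ell+1)\,\big|\{\xi:\omega_\ell(\xi)\leq\mu\}\big|\leq C\mu^3 .
\]
If $\mu\geq k$, then $\omega_\ell(\xi)\leq\mu$ forces $\ell\leq2\mu$ and $|\xi|\leq\mu$, which suffices. If $\mu<k$, it forces $|k-\ell|+1+|\xi|\leq\mu^2/k$, so that $n(\mu)\leq Ck(\mu^2/k)^2\leq C\mu^3$.

Now we use the frequency splitting of Chemin and Xu \cite{CX}. Normalize the sum in the lemma to be one. Write $G=G_{\leq\mu}+G_{>\mu}$ according to whether $\omega_\ell(\xi)\leq\mu$. The addition theorem for spherical harmonics and Schwarz's inequality give
\[
\|G_{\leq\mu}\|_\infty\leq C\Big(\int_0^\mu t^{-1}\,dn(t)\Big)^{1/2}\leq C_1\mu .
\]
Hence $|\{|G|>t\}|\leq4t^{-2}\|G_{>t/2C_1}\|_2^2$, and
\[
\|G\|_3^3\leq12\int_0^\infty\|G_{>t/2C_1}\|_2^2\,dt=24C_1 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{carleman}}

\emph{Step 1.} Let first $f=f_0(r)Y_\ell$ be scalar, with $r=|x|$ and $f_0\in C_0^\infty((0,\frac12))$. The Mellin transform $\tilde f_0(\sigma)=\int_0^\infty f_0\,r^{-\sigma-1}dr$ is entire and decays rapidly in vertical strips. Write $\Lambda f=g(r)Y_\ell$ and $p_k[f]=p(r)Y_\ell$. Since $\Theta_\ell(-2-\sigma)=\Theta_\ell(\sigma)$, formula \eqref{eq:theta} gives
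\begin{equation}\label{eq:mellin}
\int_0^\infty g\,r^{-\sigma}dr=\Theta_\ell(\sigma)\tilde f_0(\sigma),\qquad-2<\re\sigma<0 .
\end{equation}
We have $g=O(r^{-4})$ at infinity and $g-p=O(r^k)$ at zero. Splitting the integral at $r=1$ and continuing analytically, we obtain
\[
\int_0^\infty(g-p)\,r^{-\sigma}dr=\Theta_\ell(\sigma)\tilde f_0(\sigma),\qquad k<\re\sigma<k+1 .
\]
Insert a factor $|x|^{-2\delta}$, $0<\delta<\frac12$, in the integral in \eqref{eq:carleman}. By Parseval's identity the left side becomes
\[
\frac1{2\pi}\int\re\Big[\overline{\big(1-\eps s(\delta+i\xi)\big)}\,\Theta_\ell(k+\delta+i\xi)\Big]\,|\tilde f_0(k+\delta+i\xi)|^2\,d\xi .
\]
Let $\varrho\geq0$ be the residue of $\Theta_\ell$ at $k$. Since $s(0)=0$, the real part under the integral is $\varrho\,\delta/(\delta^2+\xi^2)$ plus a function which is polynomially bounded in $\xi$, uniformly in $\delta$. We drop the first term and let $\delta\to0$. By Lemma~\ref{symbol}, the left side of \eqref{eq:carleman} is at least
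\begin{equation}\label{eq:lower}
c\,\eps\int\min\{\xi^2,1\}\,\omega_\ell(\xi)\,|\tilde f_0(k+i\xi)|^2\,d\xi .
\end{equation}

\emph{Step 2.} Next, let $f$ be a finite sum of such functions, multiplied by vectors from an orthonormal basis of $\cH$. By orthogonality the lower bounds \eqref{eq:lower} add up. Apart from normalization, $\tilde f_0(k+i\xi)$ is the Fourier transform of $r^{-k}f_0$ in the variable $\log r$. Since $|1-2^{i\xi}|\leq2\min\{|\xi|,1\}$, Lemma~\ref{sobolev} bounds the sum from below by
\[
c\,\eps\,\|\phi-\phi(2\,\cdot)\|^2_{L^3(|x|^{-3}dx)}\geq c\,\eps\,\|\phi-\phi(2\,\cdot)\|_*^2\geq c\,\eps\,(1-2^{-1/4})^2\|\phi\|_*^2 .
\]
Here we used $\supp\phi\subset B_1$ and $\|\phi(2\,\cdot)\|_*=2^{-1/4}\|\phi\|_*$. The same argument applies to $S\phi$, because $s(i\xi)$ is bounded and $\supp S\phi\subset B_1$.

\emph{Step 3.} Let $f$ be as in the proposition. Cutting off near the origin and using flatness, we find functions $f_n$ as in Step 2 with $f_n\to f$ in $H^1$ and $|x|^{-2k-4}(f_n-f)\to0$ in $L^2$. The left side of \eqref{eq:carleman} converges, and Fatou's lemma applies to the right side along a subsequence.\qed

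\section{Proof of the Unique Continuation Theorem}\label{sec:ucp}

We extend $u$ to $\R^4_+$ by $U(\cdot,y)=e^{-yT}u$. Then $(\Delta-m^2)U=0$, and $U\in H^1(B_r^+;\cH)$ for all $r$. The trace of $U$ is $u$, and $-\partial_yU(\cdot,y)\to Tu$ in $L^2_{\rm loc}(\Omega;\cH)$ as $y\to0$.

\subsection{Zeros of infinite order}

For differential equations, the passage from a zero set of positive measure to a zero of infinite order is carried out in \cite{FG}. In our situation the normal derivative of $U$ has to be controlled as well. We do this with an inequality of Kato's type.

\begin{lemma}\label{decay}
For every $\delta>0$ there is an $\eps>0$ with the following property. Let $m\leq1$ and $u\in H^{1/2}(\R^3;\cH)\cap H^1(B_1;\cH)$. Assume that $\re\la u,Tu\ra\leq|V||u|^2$ in $B_1$, where $\|V\|_{L^3(B_1)}\leq\eps$. Assume also that $u=Tu=0$ on a set $Z$ with $|B_1\setminus Z|\leq\eps$. Then
\[
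\|U\|_{L^2(B_{1/4}^+)}\leq\delta\,\|U\|_{L^2(B_1^+)} .
\]
\end{lemma}

\begin{proof}
Let $\|U\|_{L^2(B_1^+)}=1$. Choose a smooth real $\zeta$, supported in the open unit ball of $\R^4$ and equal to one on the ball of radius $3/4$. Put $f=\zeta(\cdot,0)u$. Testing the equation for $U$ with $\zeta^2U$ gives
\begin{equation}\label{eq:cacc}
\|\nabla(\zeta U)\|_2^2+m^2\|\zeta U\|_2^2=\|U\nabla\zeta\|_2^2+\re\int\zeta^2\la u,Tu\ra\,dx .
\end{equation}
The last term is at most $\eps\|f\|_3^2$, and the trace inequality gives $\|f\|_3\leq C\|\nabla(\zeta U)\|_2$. For small $\eps$ we get $\|f\|_3\leq C$. Since $f=0$ on $Z$, it follows that $\|f\|_2\leq C\eps^{1/6}$.

The function $G=U-e^{-yT}f$ has zero trace on $B_{3/4}$. Its odd extension solves $(\Delta-m^2)G=0$ in the ball of radius $3/4$, and its $L^2$ norm there is at most $C$. Thus $h:=\partial_yG(\cdot,0)=Tf-Tu$ satisfies $|h|\leq C$ on $B_{2/3}$.

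Since $e^{-tT}$ has a non-negative kernel,
\[
|T^{(t)}f|\leq-T^{(t)}|f|\ \text{ on }\{f=0\},\qquad
T^{(t)}|f|\leq\re\Big\la\frac f{|f|},T^{(t)}f\Big\ra\ \text{ on }\{f\neq0\}.
\]
Let $0\leq\eta\in C_0^\infty(B_{2/3})$ be equal to one on $B_{1/2}$. We integrate both inequalities against $\eta$ and let $t\to0$. Since $f\in H^1$, we obtain
\[
\int_{\{f=0\}}\eta\,|Tf|\leq\int_{\{f\neq0\}}\eta\,\re\Big\la\frac f{|f|},Tf\Big\ra-\int|f|\,T\eta .
\]
In the first integral on the right, the real part is at most $|V||f|+|h|$, and the domain has measure at most $\eps$. So the right side is at most $C\eps^{1/6}$. On $Z\cap B_{1/2}$ we have $f=0$ and $Tf=h$. Therefore
\[
\int_{B_{1/2}}|h|\,dx\leq C\eps^{1/6}.
\]

This implies that $\sup_{B_{1/4}^+}|G|\to0$ as $\eps\to0$, uniformly in $u$ and $m$. Otherwise, a sequence of scalar functions $\la e,G\ra$ with $|e|=1$ would converge locally, with derivatives, to a non-zero solution of an equation $(\Delta-m^2)G=0$ with vanishing Cauchy data on $B_{1/2}$. This is impossible by analyticity. Since $\|e^{-yT}f\|_{L^2(B_1^+)}\leq\|f\|_2$, the lemma follows.
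\end{proof}

\subsection{Removing the mass}

Proposition~\ref{carleman} concerns the case $m=0$. We reduce to this case by Vekua's transformation, see \cite{MHP}. Let
\[
\kappa(t,r)=\sum_{n\geq1}\Big(-\frac{m^2r^2}4\Big)^n\frac{(t(1-t))^{n-1}}{n!\,(n-1)!}
\]
and, for $X\in\R^4_+$,
\[
\mathcal VU(X)=U(X)+\int_0^1t\,\kappa(t,|X|)\,U(tX)\,dt .
\]

\begin{lemma}\label{vekua}
If $(\Delta-m^2)U=0$ in $\R^4_+$ and $\|U\|_{L^2(B_r^+)}=O(r^\infty)$, then $\mathcal VU$ is harmonic in $\R_+^4$.
\end{lemma}

\begin{proof}
With $r=|X|$ and $D=(r\partial_r)^2+2r\partial_r$, we have $r^2\Delta=D+\Delta_{\Sph^3}$. By interior estimates, $U$ and all its derivatives are $O(r^\infty)$ along rays, locally uniformly in the direction. The operator $\mathcal V$ acts on each ray separately and commutes with $\Delta_{\Sph^3}$. It is therefore enough to prove $D\mathcal V=\mathcal V(D-m^2r^2)$ on $C^2$ functions of $r\geq0$. By the Weierstrass theorem, it suffices to do so on the monomials $r^{\sigma-1}$, $\sigma=1,2,\dots$. The Beta integral gives
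\[
\mathcal Vr^{\sigma-1}=\sum_{n\geq0}c_n(\sigma)m^{2n}r^{\sigma-1+2n},\qquad c_n(\sigma)=\frac{(-1/4)^n\,\Gamma(\sigma+n)}{n!\,\Gamma(\sigma+2n)} .
\]
Since $Dr^{\sigma-1}=(\sigma^2-1)r^{\sigma-1}$, the claim reduces to $4n(\sigma+n)c_n(\sigma)=-c_{n-1}(\sigma+2)$. This is immediate from the formula for $c_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{ucp}}

\emph{Step 1.} Let $Z=\{x\in\Omega:u(x)=0\}$. By \eqref{eq:abstract}, $Tu=0$ a.e.\ on $Z$. Taking $e=u(x)$ in \eqref{eq:abstract}, we also see that
\begin{equation}\label{eq:sign}
\re\la u,Tu\ra+c_0\|u\|_\cQ^2\leq|V||u|^2\qquad\text{a.e. in }\Omega .
\end{equation}
By Fubini's theorem, $|x-x_0|^{-1/2}V\in L^3_{\rm loc}(\Omega)$ for a.e.\ $x_0$. We choose such an $x_0\in Z$ which is also a point of density of $Z$. After a translation and a dilation, we may assume that $x_0=0$ and $\overline{B_1}\subset\Omega$.

For any $\delta>0$, Lemma~\ref{decay} applies to $u(r\,\cdot)$ once $r$ is small enough. Iteration gives $\|U\|_{L^2(B_r^+)}=O(r^\infty)$. We use \eqref{eq:cacc} at scale $r$, together with \eqref{eq:sign} and the trace inequality. This shows that
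\begin{equation}\label{eq:flat}
u\text{ is flat in }L^3(\cH)\text{ and in }L^2(\cQ).
\end{equation}
By \eqref{eq:abstract}, $\la e,Tu\ra$ is then flat in $L^1$ for every $e\in\cQ$.

\emph{Step 2.} By Lemma~\ref{vekua} the function $\mathcal VU\in H^1(B_1^+;\cH)$ is harmonic. The boundary values of $\mathcal VU$ and $-\partial_y\mathcal VU$ on $B_1$ are
\begin{align*}
u_0(x)&=u(x)+\int_0^1t\,\kappa(t,|x|)\,u(tx)\,dt,\\
g_0(x)&=Tu(x)+\int_0^1t^2\kappa(t,|x|)\,(Tu)(tx)\,dt .
\end{align*}
Minkowski's inequality shows that $u_0\in H^1(B_1;\cH)\cap L^2(B_1;\cQ)$ and $g_0\in L^2(B_1;\cH)$. It also shows that $u_0$ and $g_0$ inherit the flatness properties of $u$ and $Tu$.

Let $f=\zeta u_0$, where $\zeta\in C_0^\infty(B_{1/2})$ equals one on $B_{1/4}$. The harmonic function $\mathcal VU-e^{-y\Lambda}f$ has zero trace on $B_{1/4}$. By reflection,
\[
\Lambda f=g_0+h\quad\text{in }B_{1/4},\qquad\text{with $h$ real analytic.}
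\]
We claim that $p_k[f]$ equals $h_k$, the Taylor polynomial of $h$ of degree $k-1$. Let $\eta\in C_0^\infty(B_1)$ and $\eta_r=\eta(\cdot/r)$. Then
\[
\int\eta_r\Lambda f=\int f\Lambda\eta_r=\int\eta_r\,p_k[f]+O(r^{k+3}).
\]
Indeed, for $|x|\leq r$ and $|x'|\geq2r$ the Taylor remainder of $|x-x'|^{-4}$ is $O(r^k|x'|^{-k-4})$, while the region $|x'|<2r$ contributes $O(r^\infty)$ by flatness. Since $\la e,g_0\ra$ is flat for $e\in\cQ$, we get
\[
\int\eta(x)\big\la e,(p_k[f]-h_k)(rx)\big\ra\,dx=O(r^k).
\]
The left side is a polynomial in $r$ of degree less than $k$, so it vanishes. As $\eta$ and $e$ are arbitrary, the claim follows.

\emph{Step 3.} We apply Proposition~\ref{carleman} to $f$ with $k$ large. Below, $C$ and $M$ denote constants independent of $k$, which may change from line to line. The constants $C$ are also independent of $\eps$ and of the radius $r_0$ introduced later. Let
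\[
\phi^\sharp=\phi-\eps S\phi,\qquad z=|x|^{-k}u,\qquad d_k=\|\phi\|_*+\|S\phi\|_* .
\]
By \eqref{eq:carleman}, $d_k$ is finite. On $B=B_{1/8}$ we use the three norms
\begin{gather*}
[F]_3=\big\||x|^{-3/4}F\big\|_{L^3(B;\cH)},\qquad
[F]_{3/2}=\big\||x|^{-5/4}F\big\|_{L^{3/2}(B;\cH)},\\
[F]_2=\big\||x|^{-1}F\big\|_{L^2(B;\cQ)} .
\end{gather*}
Each of them satisfies
\begin{equation}\label{eq:dil}
[F(t\,\cdot)]_p\leq t^{-1}[F]_p,\qquad0<t\leq1 .
\end{equation}
By \eqref{eq:flat}, $[z]_2$ and $[z]_3$ are finite. On $B$ we have $\phi(x)-z(x)=\int_0^1t^{k+1}\kappa\,z(tx)\,dt$. Hence $[\phi-z]_p\leq Ck^{-1}[z]_p$ for $p=2,3$. The part of $\phi$ outside $B$ has norm at most $M^k$ in $L^2(\cQ)$, and $S$ is bounded on $L^2(|x|^{-2}dx;\cQ)$. For large $k$ we therefore have
\begin{equation}\label{eq:compare}
[z]_3\leq2d_k,\qquad[\phi^\sharp-z]_2\leq C(\eps+k^{-1})[z]_2+M^k .
\end{equation}

We now bound the left side of \eqref{eq:carleman} from above. Cauchy's estimates give $|h_k|\leq M^k$ on $B_1$ and $|h-h_k|\leq M^k|x|^k$ on $B$. Outside $B$, the function $\phi^\sharp$ depends only on the values of $\phi$ outside $B_{1/16}$. So this region contributes at most $M^k$. In $B$ we have $\Lambda f-p_k[f]=g_0+(h-h_k)$, and the second summand contributes at most $M^kd_k$.

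It remains to consider $g_0$. By \eqref{eq:abstract},
\[
|x|^{-k}\la\phi^\sharp(x),(Tu)(tx)\ra=t^k\Big(\la\phi^\sharp(x),(Vz)(tx)\ra-a_{tx}\big(\phi^\sharp(x),z(tx)\big)\Big).
\]
By \eqref{eq:coercive} and \eqref{eq:dil}, the terms containing the forms $a$ contribute at most
\[
-c_0[z]_2^2+C_0[\phi^\sharp-z]_2[z]_2+Ck^{-1}[\phi^\sharp]_2[z]_2 .
\]
In view of \eqref{eq:compare}, we can fix $\eps>0$ so small that, for all large $k$, this is at most $-\frac12c_0[z]_2^2+M^k[z]_2$. This in turn is at most $M^k$, with a larger $M$.

By H\"older's inequality and \eqref{eq:dil}, the terms containing $V$ contribute at most $Cd_k[Vz]_{3/2}$. For $0<r_0<1/8$ we have
\[
[Vz]_{3/2}\leq\lambda(r_0)[z]_3+M^k,\qquad\lambda(r_0)=\big\||x|^{-1/2}V\big\|_{L^3(B_{r_0})},
\]
where $M$ depends on $r_0$. Altogether,
\[
c\,\eps\,d_k^2\leq C\lambda(r_0)\,d_k^2+M^k(1+d_k).
\]

\emph{Step 4.} Choose $r_0$ with $C\lambda(r_0)\leq c\eps/2$. Then $d_k\leq M^k$, and so $\big[|x|^{-k}u\big]_3\leq M^k$ for all large $k$. This forces $u=0$ near the origin. The odd extension of $U$ is then real analytic near the origin, and it vanishes there to infinite order. Hence $U=0$ in $\R^4_+$, and $u=0$.\qed

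\section{Proof of the Hohenberg--Kohn Theorem}\label{sec:hk}

\subsection{An equation for one electron}

Let $H_v\psi=E\psi$ with $\psi\neq0$. Put
\[
\cH=L^2(\R^{3(N-1)};\C^{2^N}),\qquad\cQ=H^{1/2}(\R^{3(N-1)};\C^{2^N}),
\]
and $\Psi(x)=\psi(x,\cdot)$. Then $\Psi\in H^{1/2}(\R^3;\cH)\cap L^2(\R^3;\cQ)$. Let $b$ be the form of the Hamiltonian of the electrons $2,\dots,N$, plus a large constant $C_1$. Define
\begin{equation}\label{eq:ax}
a_x(e,e')=b(e,e')+\sum_{j=2}^N\la e,w(x-x_j)e'\ra,\qquad V=E+C_1-v .
\end{equation}
If $C_1$ is large, then \eqref{eq:kato} and \eqref{eq:formbound} show that $b$ and $a_x$ satisfy \eqref{eq:coercive}, uniformly in $x\in\R^3$. We test the eigenvalue equation with tensor products. For $e\in\cQ$, this shows that $f=\la e,\Psi\ra\in H^{1/2}(\R^3)$ solves
\begin{equation}\label{eq:scalar}
Tf=Vf-a_x(e,\Psi(x))
\end{equation}
in the form sense. In particular $Tf$ is locally integrable, $(T+v)f\in L^2$, and $\ft(g,f)=\int\bar g\,Tf$ for all $g\in H^{1/2}$. Let $\Omega=\R^3\setminus\{R_1,\dots,R_J\}$.

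\begin{lemma}\label{regularity}
$\Psi\in H^1_{\rm loc}(\Omega;\cH)$, and $u=\Psi$ satisfies \eqref{eq:abstract}.
\end{lemma}

\begin{proof}
Let $L$ be the form sum of $T_1$, $b$ and $W=\alpha\sum_{j\geq2}|x_1-x_j|^{-1}$. We first show that
\begin{equation}\label{eq:TL}
\|T_1\Phi\|\leq\|L\Phi\|,\qquad\Phi\in\dom L .
\end{equation}
The point is the positivity of a cross term, of the kind used in \cite{L2}. By Newton's theorem, $e^{-tT_1}W\leq W$ pointwise. Schwarz's inequality then gives
\[
\re\int W\,\overline\Phi\cdot e^{-tT_1}\Phi\leq\frac12\int\big(W+e^{-tT_1}W\big)|\Phi|^2\leq\int W|\Phi|^2 .
\]
Hence $W$ gives a non-negative contribution to $\re(T_1^{(t)}\Phi,L\Phi)$. So does $b$, since it acts on the other variables. As $0\leq T^{(t)}\leq T$, we obtain $\|T_1^{(t)}\Phi\|^2\leq\|T_1^{(t)}\Phi\|\,\|L\Phi\|$. Letting $t\to0$ proves \eqref{eq:TL}.

Let $\chi\in C_0^\infty(\Omega)$. The function
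\[
Y=(v1_{\supp\chi})(x_1)+\sum_{j\geq2}w_0(x_1-x_j)
\]
is $T_1$-bounded with relative bound zero. By \eqref{eq:TL} and the Kato--Rellich theorem, the form sum $L+Y$ has domain $\dom L$. In the form sense,
\[
(L+Y)\chi\Psi=(E+C_1)\chi\Psi+[T,\chi]\Psi\in L^2 .
\]
Thus $\chi\Psi\in\dom L\subset H^1(\R^3;\cH)$. Equation \eqref{eq:abstract} now follows from \eqref{eq:scalar}, applied to a countable dense set of vectors $e\in\cQ$.
\end{proof}

\subsection{Orbitals with disjoint supports}

The next lemma uses the locality of $T^2$ and the positivity of $T$.

\begin{lemma}\label{pair}
Let $A\subset\R^3$ be measurable, and let $f=\la e,\Psi\ra$ and $g=\la e',\Psi\ra$ be non-zero, with $e,e'\in\cQ$. Assume that, for some $\mu\geq0$,
\[
f=0,\ \ Tf=\mu g\ \text{ a.e. on }A^c,\qquad g=0,\ \ Tg=\mu f\ \text{ a.e. on }A .
\]
Then $\mu=0$.
\end{lemma}

\begin{proof}
Integrating separately over $A$ and $A^c$, we find
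\[
\int\overline{Tf}\,Tg\,dx=\mu\big(\ft(f,f)+\ft(g,g)\big).
\]
The bracket is positive. So it suffices to show that
\begin{equation}\label{eq:local}
\int\overline{Tf}\,Tg\,dx=\int\big(\overline{\nabla f}\cdot\nabla g+m^2\bar fg\big)\,dx=0 .
\end{equation}

Let $\chi$ be smooth and constant outside a compact set. Suppose that $\supp\chi$ contains at most one nucleus, and no heavy one. By \eqref{eq:kato}, $v1_{\supp\chi}$ is $T$-bounded with relative bound less than one. By \eqref{eq:scalar}, $(T+v1_{\supp\chi})\chi f\in L^2$. Hence $\chi f\in H^1$, and likewise $\chi g\in H^1$.

The gradient of a Sobolev function vanishes a.e.\ on its zero set. This gives the second equality in \eqref{eq:local}. If there is no heavy nucleus, then $f,g\in H^1(\R^3)$, and the first equality is Plancherel's theorem. For heavy nuclei it is proved in Appendix~\ref{app}.
\end{proof}

\subsection{Proof of Theorem~\ref{fluct}}

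\emph{Step 1.} Suppose that $\sum_jF(x_j)=c$ a.e.\ on $\{\psi\neq0\}$, and that $F$ is not a.e.\ constant. Choose $t\in\R$ such that $A=\{F>t\}$ and $A^c$ both have positive measure. Let $P$ be the projection in $\cH$ given by multiplication by the characteristic function of $\{\sum_{j\geq2}F(x_j)<c-t\}$. Then
\begin{equation}\label{eq:P}
P\Psi(x)=1_A(x)\Psi(x)\qquad\text{for a.e. }x .
\end{equation}
We shall show that $P\Psi$ solves the same equation as $\Psi$.

For $f\in L^2(\R^3)$ let
\[
e_f=\int\overline{f(x)}\,\Psi(x)\,dx\in\cQ,\qquad\gamma f=\la e_f,\Psi\ra .
\]
Up to normalization, $\gamma$ is the one-particle density matrix. It is compact, and it is non-negative since $(g,\gamma f)=\la e_f,e_g\ra$. By \eqref{eq:P}, $e_{1_Af}=Pe_f$, and $\gamma$ commutes with $1_A$.

\emph{Step 2.} Let $f\in L^2(A)$ and $x\in A^c$. As functions of $x_2,\dots,x_N$, the vectors $e_f$ and $\Psi(x)$ live on disjoint sets. So the interaction term in \eqref{eq:ax} drops out, and \eqref{eq:scalar} becomes
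\[
(T\gamma f)(x)=-b(e_f,\Psi(x))\qquad\text{for a.e. }x\in A^c .
\]
For $g\in L^2(A^c)$ this gives $\int\bar g\,T\gamma f=-b(e_f,e_g)$. The roles of $A$ and $A^c$ can be exchanged, and $b$ is Hermitian. Therefore
\begin{equation}\label{eq:commute}
\int\bar g\,T\gamma f\,dx=\int\overline{T\gamma g}\,f\,dx,\qquad f\in L^2(A),\ g\in L^2(A^c).
\end{equation}

For $\lambda\geq0$, let $\mathcal E_\lambda$ and $\mathcal E'_\lambda$ be the intersections of $\ker(\gamma-\lambda)$ with $L^2(A)$ and $L^2(A^c)$. For $\lambda>0$ these spaces are finite dimensional, and they consist of functions $\la e,\Psi\ra$ with $e\in\cQ$. Let $f\in\mathcal E_\lambda$ with $\lambda>0$. By \eqref{eq:commute},
\[
(\lambda-\lambda')\int\bar g\,Tf\,dx=0\qquad\text{for all }g\in\mathcal E'_{\lambda'},\ \lambda'\geq0 .
\]
Thus $Kf:=1_{A^c}Tf$ defines a map from $\mathcal E_\lambda$ to $\mathcal E'_\lambda$. In the same way $g\mapsto1_ATg$ maps $\mathcal E'_\lambda$ to $\mathcal E_\lambda$, and this is the adjoint of $K$.

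If $K$ had a singular value $\mu>0$, there would be non-zero $f,g$ with $Kf=\mu g$ and $K^*g=\mu f$. This contradicts Lemma~\ref{pair}. Hence $K=0$. For every $f\in\mathcal E_\lambda$ with $\lambda>0$ we conclude that
\begin{equation}\label{eq:decouple}
\la e_f,TP\Psi(x)\ra=\lambda\,Tf(x)=0\qquad\text{for a.e. }x\in A^c .
\end{equation}

\emph{Step 3.} Let $\cH_A$ be the closure of $\{e_f:f\in L^2(A)\}$ in $\cH$. The function $P\Psi=1_A\Psi$ takes its values in $\cH_A$, and hence so does $TP\Psi$. Since $\gamma f=0$ implies $e_f=0$, countably many of the vectors in \eqref{eq:decouple} span a dense subspace of $\cH_A$. Therefore $PT\Psi=0$ a.e.\ on $A^c$. By symmetry, $(1-P)T\Psi=0$ a.e.\ on $A$. Together these give
\[
TP\Psi=1_AT\Psi\qquad\text{a.e. in }\Omega .
\]
By Lemma~\ref{regularity} and \eqref{eq:P}, both $P\Psi$ and $(1-P)\Psi$ now satisfy the hypotheses of Theorem~\ref{ucp}. The first vanishes on $A^c$ and the second on $A$. So both are zero, which contradicts $\psi\neq0$.\qed

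\subsection{Proof of Theorem~\ref{main}}

We use the variational argument of \cite{HK,L1}. Let $\psi_1,\psi_2$ be ground states with energies $E_1,E_2$ and common density $\rho$. The two forms have the same domain. Using each ground state as a trial function for the other Hamiltonian, we get
\[
E_2\leq E_1+\int(v_2-v_1)\rho\,dx,\qquad E_1\leq E_2+\int(v_1-v_2)\rho\,dx .
\]
Both inequalities must be equalities, so $\psi_1$ is a ground state of $H_{v_2}$ as well. The two forms are invariant under permutations. Hence $\psi_1$ is an eigenfunction of both operators on the full space. Subtracting the eigenvalue equations gives \eqref{eq:common}, and Theorem~\ref{fluct} with $F=v_1-v_2$ completes the proof.\qed

\appendix

\section{Heavy Nuclei}\label{app}

Here we prove the first equality in \eqref{eq:local} when heavy nuclei are present. The functions $f$ and $g$ may then fail to be in $H^1$. We show that the failure consists of a single power at each such nucleus; compare the Mellin analysis in \cite{LOR}. In Steps 1 and 2 we consider one heavy nucleus, of charge $\nu$ and placed at the origin, and we write $r=|x|$.

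\emph{Step 1.} We claim that for some $\delta\in(0,\frac12]$,
\begin{equation}\label{eq:weighted}
\int r^{-2\delta}\|\Psi(x)\|_\cQ^2\,dx<\infty .
\end{equation}
Let $\theta=\min\{n,\max\{1,r^{-\delta}\}\}$. The representation \eqref{eq:form} yields the localization formula of \cite{LY,FLS} in the form
\[
\re\ft(\theta^2\Psi,\Psi)=\ft(\theta\Psi,\theta\Psi)-\frac12\iint(\theta(x)-\theta(x'))^2\re\la\Psi(x),\Psi(x')\ra\,j(x-x')\,dx\,dx' .
\]
We have
\[
(\theta(x)-\theta(x'))^2\leq4\,\theta(x)\theta(x')\sinh^2\Big(\frac\delta2\log\frac{|x|}{|x'|}\Big).
\]
Schur's test with the function $r^{-1}$ thus bounds the double integral by $o(1)\|r^{-1/2}\theta\Psi\|_2^2$, where $o(1)\to0$ as $\delta\to0$, uniformly in $n$. Now test the eigenvalue equation with $\theta^2\Psi$, and use \eqref{eq:kato}, \eqref{eq:formbound} and \eqref{eq:coercive}. For small $\delta$ this gives
\[
c_0\int\theta^2\|\Psi\|_\cQ^2\,dx\leq C\|\theta\Psi\|_2^2 .
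\]
By \eqref{eq:kato} the right side stays bounded as $n\to\infty$, which proves \eqref{eq:weighted}.

\emph{Step 2.} With $z=1+\sigma$, formula \eqref{eq:theta} reads
\[
\Theta_0(\sigma)=z\cot\frac{\pi z}2=\frac2\pi\Big(1-2\sum_{n\geq1}\frac{z^2}{4n^2-z^2}\Big).
\]
The sum is real only if $z^2$ is real, and it is strictly increasing in $z^2<4$. Also $\Theta_0(-1)=2/\pi$ and $\Theta_0(-\frac12)=\frac12$. So $\Theta_0-\nu$ has exactly one zero in the strip $-1\leq\re\sigma\leq0$. This zero is simple and equals $-\beta$, with $\frac12\leq\beta<1$. Moreover, $|\Theta_0|\to\infty$ at the ends of the strip.

Let $\chi$ be a smooth radial function with small support, equal to one near the origin. We claim that
\begin{equation}\label{eq:structure}
\chi f-c\,\chi r^{-\beta}\in H^1(\R^3)\qquad\text{for some }c\in\C .
\end{equation}
Let $G=(\Lambda-\nu/r)\chi f$. Then
\[
G=\chi(T+v)f+[T,\chi]f+(\Lambda-T)\chi f-(v+\nu/r)\chi f .
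\]
The function $v+\nu/r$ is bounded on $\supp\chi$. So \eqref{eq:scalar}, \eqref{eq:weighted} and \eqref{eq:kato} give $G,\,r^{-\delta}G\in L^2$. In addition, $G=O(r^{-4})$ at infinity.

On functions with vanishing spherical means, Hardy's inequality holds with $2/3$ in place of $2$. On this subspace $\Lambda-\nu/r$ is therefore self-adjoint with domain $H^1$, and so the non-radial part of $\chi f$ is in $H^1$. Let $f_0$ and $G_0$ be the spherical means of $\chi f$ and $G$. We test with radial functions in $C_0^\infty(\R^3\setminus\{0\})$, and use \eqref{eq:mellin} and Parseval's identity. This gives
\[
(\Theta_0(\sigma)-\nu)\tilde f_0(\sigma)=\int_0^\infty G_0\,r^{-\sigma}dr=:\mathcal G(\sigma)\qquad\text{a.e. on }\re\sigma=-1 .
\]
The function $\mathcal G$ belongs to the Hardy class $H^2$ of the strip $-1<\re\sigma<-\frac12+\delta$. For a suitable $c$, so does
\[
\frac{\mathcal G(\sigma)}{\Theta_0(\sigma)-\nu}+\frac c{\sigma+\beta} .
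\]
On $\re\sigma=-1$ this is the Mellin transform of $f_0-c\,r^{-\beta}1_{\{r<1\}}$. The Paley--Wiener theorem, applied on the line $\re\sigma=-\frac12$, gives $(f_0-c\chi r^{-\beta})/r\in L^2(\R^3)$. By \eqref{eq:theta}, $(\Lambda-\nu/r)r^{-\beta}=0$, and hence $(\Lambda-\nu/r)\chi r^{-\beta}\in L^2$. It follows that $\Lambda(f_0-c\chi r^{-\beta})\in L^2$, which proves \eqref{eq:structure}.

\emph{Step 3.} For each heavy nucleus let $r_i=|x-R_i|$ and $s_i=\chi_ir_i^{-\beta_i}$, where the cut-offs $\chi_i$ have disjoint supports. By Step 2 and the proof of Lemma~\ref{pair},
\[
f=f_*+\sum_ic_is_i,\qquad g=g_*+\sum_id_is_i,\qquad f_*,g_*\in H^1(\R^3).
\]
Put $\pi_i=\min\{r_i^{-1-\beta_i},r_i^{-4}\}$. This function is integrable, but it is not square integrable at $R_i$. If $c_i\neq0$, then $c_is_i=-f_*$ on $A^c$ near $R_i$, and Hardy's inequality gives $\pi_i\in L^2(A^c)$. Likewise, $d_i\neq0$ implies $\pi_i\in L^2(A)$. Hence $c_id_i=0$ for every $i$.

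Replace each $s_i$ by $s_i^\eps=\chi_i(r_i^2+\eps^2)^{-\beta_i/2}$. The resulting functions $f^\eps,g^\eps$ are in $H^1$, so the first equality in \eqref{eq:local} holds for them. For smooth $s$ we have
\[
Ts(x)=ms(x)+\frac12\int\big(2s(x)-s(x+z)-s(x-z)\big)j(z)\,dz .
\]
Splitting this integral at $|z|=r_i/2$, we find $|Ts_i^\eps|+|\nabla s_i^\eps|\leq C\pi_i$, uniformly in $\eps\leq1$. Away from $R_i$, these functions converge pointwise to $Ts_i$ and $\nabla s_i$.

We can thus let $\eps\to0$ by dominated convergence, provided that the cross terms have integrable majorants. The products $\pi_i\pi_l$ with $i\neq l$ are integrable, and those with $i=l$ do not occur. By symmetry, it remains to show that
\[
\pi_i\big(|Tg_*|+|\nabla g_*|\big)\ \text{ is integrable near $R_i$ whenever }c_i\neq0 .
\]
On $A^c$ this follows from $\pi_i\in L^2(A^c)$. Since $d_i=0$, near $R_i$ we have $g_*=g$, and $Tg_*-Tg$ is bounded there. So on $A$, near $R_i$, we have $\nabla g_*=0$ and $|Tg_*|\leq\mu|f|+C$. Finally, $\pi_i|f|$ is integrable, because $r_i^{-1/2}f\in L^2$ and $\beta_i<1$. This proves \eqref{eq:local} and completes the proof of Lemma~\ref{pair}.

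\end{document}
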